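# A short proof of the soft-decomposition bound for sequential Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Santana-Gijzen bounded the mean squared error of sequential Monte Carlo (SMC) on mixtures whose components satisfy log-Sobolev inequalities. We give a short, self-contained proof of their theorem. It rests on a class of test functions, defined by two moment bounds, that one step of the algorithm maps into the corresponding class at the previous level, even after the function is squared and rescaled. The variance then satisfies a single scalar recursion. The proof also gives better bounds on the number of particles and on the running time, and it does not use reversibility.

## 1. The theorem and what is new

### Setting

Let $\mu_1,\dots,\mu_n$ be probability measures on a measurable space, and write $\mu(F)=\int F\,d\mu$. Test functions are bounded and measurable, and $\|\cdot\|_\infty$ is the supremum norm.

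For each $k$, let $(P_k^t)_{t\ge0}$ be a Markov semigroup with stationary distribution $\mu_k$ and generator $L_k$ on $L^2(\mu_k)$. Put $P_k=P_k^{t_k}$ and $\mathcal E_k(v)=-\mu_k(vL_kv)$. The following is the assumption of [LS].

**Assumption A.** At every level $k$:

1. $\mu_k=\sum_{i=1}^{M_k}w_{ki}\,\mu_{ki}$ is a mixture of probability measures with positive weights.
2. If $k\ge2$, the density $g_k=d\mu_k/d\mu_{k-1}$ satisfies $g_k\le\gamma$.
3. $\mathcal E_k(v)\ge\sum_i w_{ki}\,\mathcal E_{ki}(v)$, where $\mathcal E_{ki}$ is the Dirichlet form of a Markov process with stationary distribution $\mu_{ki}$.
4. $\operatorname{Ent}_{\mu_{ki}}(v^2)\le C_k\,\mathcal E_{ki}(v)$ for every $i$, with $C_k>0$.

Here $\operatorname{Ent}_\mu(h)=\mu\big(h\log (h/\mu(h))\big)$, and $v$ ranges over the domain of $L_k$. Put $w=\min_{k,i}w_{ki}$ and $M=\max_kM_k$. Note that $w\le1\le\gamma$.

**The algorithm.** At level 1, draw $N$ independent particles from $\mu_1$. To pass from level $k-1$ to level $k$, resample $N$ times independently with weights proportional to $g_k$, then move each particle independently by $P_k$. If all weights vanish, the algorithm may continue in any way. Let $\eta_k$ be the empirical measure of the particles at level $k$.

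### The known result

**Theorem LS** (the main theorem of [LS]). *Suppose Assumption A holds, $\epsilon>0$, $t_k\ge2C_k\gamma^7$ for all $k$, and*

$$
N\ \ge\ n\max\left\{\frac{4\gamma M}{w\epsilon}\Big(1+3\|f-\mu_n(f)\|_\infty^2\Big),\ \frac{128\,\gamma^{35/8}M^{7/4}}{w^{15/8}}\right\}.
$$

*Then $\mathbb E\big[(\eta_n(f)-\mu_n(f))^2\big]\le\epsilon$.*

The only earlier proof I know is the original one, in Sections 5–9 of [LS]. It has four ingredients:

- **(a)** Schweizer's general error theorem [S1], which is quoted there and rests on an exact variance formula derived from several martingales.
- **(b)** A splitting of the variance into intra-mode and inter-mode parts, with an estimate for each.
- **(c)** Stability bounds for the multi-step Feynman–Kac propagators, bootstrapped from $L^2$ to $L^4$ to $L^8$.
- **(d)** A hypercontractive estimate for mixtures.

Related results do not give Theorem LS. The earlier multimodal bounds [S2, PJT, MS] work with a partition of the state space. The later bounds [HIS], for Langevin dynamics, and [G+], in total variation under $\chi^2$ hypotheses, use a number of particles quadratic in $n$.

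### The result of this paper

**Theorem 1.** *Suppose Assumption A holds. Fix $p>1$, put $K=\gamma^{2p-1}/w$, and suppose that*

$$
t_k\ \ge\ \frac{C_k}{2}\log\frac{2p-1}{p-1}\qquad\text{for all }k. \tag{1}
$$

*Then for every $N\ge1$ and every bounded $f$,*

$$
\mathbb E\big[(\eta_n(f)-\mu_n(f))^2\big]\ \le\ \frac{5nK}{N}\,\|f-\mu_n(f)\|_\infty^2 .
$$

**Theorem 1 implies Theorem LS.** Take $p=1+1/(2+2\log_2\gamma)$. Then $\gamma^{2p-2}\le2$, so $K\le2\gamma/w$, and $(2p-1)/(p-1)=4+2\log_2\gamma$. Hence the mean squared error is at most $\epsilon$ as soon as

$$
t_k\ge\frac{C_k}{2}\log(4+2\log_2\gamma)
\qquad\text{and}\qquad
N\ge\frac{10\,n\gamma}{w\epsilon}\,\|f-\mu_n(f)\|_\infty^2. \tag{2}
$$

The hypotheses of Theorem LS imply (2), because $\log(4+2\log_2\gamma)\le\log(6\gamma)\le2\gamma$ and $10\le12M$. ∎

**What is new.** The proof below dispenses with (a), (b) and (c). They are replaced by one application of Hölder's inequality (Lemma 3) and one application of the law of total variance (Lemma 4). Only consecutive levels are ever compared. The new idea is the invariant class in Lemma 3. Ingredient (d) remains, and Lemma 2 proves it from scratch in a shorter form. No result on SMC or on hypercontractivity is quoted.

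The conclusion is also stronger. In (2), the factor $M$ and the second lower bound on $N$ have disappeared, and the time per level grows like $\log\log\gamma$ instead of $\gamma^7$. Reversibility, which [LS] uses in (b) and (d), is not needed.

**Borrowed ideas.** For reversible semigroups, the estimate in Lemma 2 is that of [LS, Section 8]. Our proof of it is Gross's argument [Gr], with a nonreversible comparison inequality in the spirit of [DS]. The unnormalized particle measure in Section 4 is standard [DM], and the passage from it back to $\eta_n$ is as in [S1]. Taking the supremum of the variance over a ball of test functions, and handling squares by hypercontractivity, goes back to [EM, S1]. Variance bounds of the shape $(1+K/N)^n-1$ appear in [CDG] under uniform mixing conditions.

For the rest of the paper, the hypotheses of Theorem 1 are in force.

## 2. The Markov step doubles the exponent

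**Lemma 2.** *For every $k$ and every bounded $G$,*

$$
\mu_k\big(|P_kG|^{2p}\big)\le w^{-1}\,\mu_k\big(|G|^p\big)^2 .
$$

*Proof.* Drop the index $k$. We work with the measure $m=\mu/w$, which dominates every component $\mu_i$. Since $m(v^2)\ge\mu_i(v^2)$, Assumption A gives

$$
H(v):=\mu\Big(v^2\log\frac{v^2}{m(v^2)}\Big)\ \le\ \sum_iw_i\operatorname{Ent}_{\mu_i}(v^2)\ \le\ C\,\mathcal E(v). \tag{3}
$$

Call $u$ *regular* if it lies in the domain of $L$ and takes values in a compact subinterval of $(0,\infty)$. We claim that for regular $u$ and $r>1$,

$$
\frac{2(r-1)}{r^2}\,H(u^{r/2})\ \le\ -C\,\mu(u^{r-1}Lu). \tag{4}
$$

Put $v=u^{r/2}$. By the weighted AM–GM inequality,

$$
u(x)^{r-1}u(y)\le\Big(\tfrac{r-1}{r}\,v(x)+\tfrac1r\,v(y)\Big)^2 .
$$

Integrate this against $\mu(dx)R(x,dy)$, where $R$ is any Markov kernel preserving $\mu$. Expanding the square and using $\mu(v^2)=\mu(u^r)$ gives

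$$
\frac{2(r-1)}{r^2}\,\mu\big(v(v-Rv)\big)\le\mu\big(u^{r-1}(u-Ru)\big).
$$

Take $R$ to be the resolvent $R_s=(I-sL)^{-1}=\int_0^\infty e^{-\tau}P^{s\tau}\,d\tau$, which maps into the domain of $L$. Then $u-R_su=-sR_sLu$, and

$$
s\,\mathcal E(R_sv)=\mu\big(R_sv\,(v-R_sv)\big)\le\mu\big(v\,(v-R_sv)\big).
$$

Together with (3), this gives $\frac{2(r-1)}{r^2}H(R_sv)\le-C\mu(u^{r-1}R_sLu)$. As $s\downarrow0$, $R_s\to I$ strongly in $L^2(\mu)$, and the values of $R_sv$ stay in a fixed compact subinterval of $(0,\infty)$. This proves (4).

Now let $G$ be regular. Put

$$
u=P^tG,\qquad r=1+(p-1)e^{2t/C},\qquad \phi(t)=\frac1r\log m(u^r).
$$

Then $u$ is regular, $\partial_tu=Lu$, and $r'=2(r-1)/C$. Differentiating and using (4),

$$
\mu(u^r)\,\phi'(t)=\frac{r'}{r^2}\,H(u^{r/2})+\mu(u^{r-1}Lu)\le0 .
$$

The exponent $r$ reaches $2p$ at time $T=\frac C2\log\frac{2p-1}{p-1}$. So $\phi(T)\le\phi(0)$ reads $m\big((P^TG)^{2p}\big)\le m(G^p)^2$, which is the asserted inequality at time $T$. It persists up to time $t_k\ge T$, because the semigroup contracts $L^{2p}(\mu)$ by Jensen's inequality.

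For general bounded $G$, use $|PG|\le P|G|$ and approximate $|G|$ by the regular functions $R_s|G|+s$, which converge to it boundedly in $L^2(\mu)$. ∎

## 3. An invariant class of test functions

For $k\ge2$ define $Q_kF=g_k\,P_kF$. Since $g_k\,d\mu_{k-1}=d\mu_k$ and $P_k$ preserves $\mu_k$,

$$
\mu_{k-1}(Q_kF)=\mu_k(F). \tag{5}
$$

Let

$$
\mathcal B_k=\Big\{F\text{ bounded}:\ \mu_k(|F|)\le1,\quad \mu_k(|F|^{2p})\le K^{2p-1}\Big\}.
$$

As $K\ge1$, this class contains every $F$ with $\|F\|_\infty\le1$. Squaring a function halves the range of moments under control, and Lemma 2 doubles it again. The constant $K$ is chosen so that nothing is lost in the round trip.

**Lemma 3.** *If $F\in\mathcal B_k$, then both $Q_kF$ and $Q_k(F^2/K)$ belong to $\mathcal B_{k-1}$.*

*Proof.* By Hölder's inequality, the two bounds defining $\mathcal B_k$ interpolate to

$$
\mu_k(|F|^a)\le K^{a-1}\qquad(1\le a\le 2p).
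$$

Let $G$ be either $F$ or $F^2/K$. Taking $a=1,p$ in the first case and $a=2,2p$ in the second, we get in both cases

$$
\mu_k(|G|)\le1,\qquad \mu_k(|G|^p)\le K^{p-1}.
$$

By (5), $\mu_{k-1}(|Q_kG|)\le\mu_k(|G|)\le1$. By $g_k\le\gamma$ and Lemma 2,

$$
\mu_{k-1}\big(|Q_kG|^{2p}\big)
=\mu_k\big(g_k^{2p-1}|P_kG|^{2p}\big)
\le\frac{\gamma^{2p-1}}{w}\,\mu_k(|G|^p)^2
\le K\cdot K^{2p-2}=K^{2p-1}.\qquad∎
$$

## 4. The variance recursion

Define the unnormalized particle measures by

$$
\nu_k=Z_k\,\eta_k,\qquad Z_1=1,\qquad Z_k=\nu_{k-1}(g_k)=\nu_{k-1}(Q_k1).
$$

Let $V_k=\sup_{F\in\mathcal B_k}\operatorname{Var}\nu_k(F)$.

**Lemma 4.** *For every $k$ and every bounded $F$, $\mathbb E\,\nu_k(F)=\mu_k(F)$. Moreover, $1+V_k\le(1+K/N)^k$.*

*Proof.* At level 1 the particles are independent with law $\mu_1$. Thus $\nu_1$ is unbiased, and $\operatorname{Var}\nu_1(F)\le\mu_1(F^2)/N\le K/N$ for $F\in\mathcal B_1$.

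Let $k\ge2$, and let $\mathcal F_{k-1}$ be the history up to level $k-1$. Given $\mathcal F_{k-1}$, the number $Z_k$ is known. If $Z_k>0$, the level-$k$ particles are conditionally independent, each with law $F\mapsto\nu_{k-1}(Q_kF)/Z_k$. Hence

$$
\mathbb E[\nu_k(F)\mid\mathcal F_{k-1}]=\nu_{k-1}(Q_kF),
\qquad
\operatorname{Var}\big(\nu_k(F)\mid\mathcal F_{k-1}\big)\le\frac{Z_k}{N}\,\nu_{k-1}\big(Q_k(F^2)\big).
$$

If $Z_k=0$, both sides of both relations vanish. The first relation and (5) give unbiasedness by induction. By the law of total variance,

$$
\operatorname{Var}\nu_k(F)\ \le\ \operatorname{Var}\nu_{k-1}(Q_kF)+\frac KN\,\mathbb E\Big[\nu_{k-1}(Q_k1)\;\nu_{k-1}\big(Q_k(F^2/K)\big)\Big].
$$

Let $F\in\mathcal B_k$. By Lemma 3, all three test functions on the right lie in $\mathcal B_{k-1}$. Every $G\in\mathcal B_{k-1}$ satisfies

$$
\mathbb E\big[\nu_{k-1}(G)^2\big]=\mu_{k-1}(G)^2+\operatorname{Var}\nu_{k-1}(G)\le1+V_{k-1}.
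$$

The Cauchy–Schwarz inequality therefore gives $V_k\le V_{k-1}+\frac KN(1+V_{k-1})$, that is,

$$
1+V_k\le\Big(1+\frac KN\Big)(1+V_{k-1}).\qquad∎
$$

**Proof of Theorem 1.** By centering and scaling, it suffices to treat $f$ with $\mu_n(f)=0$ and $\|f\|_\infty=1$. Put $x=nK/N$. We must show that $\mathbb E[\eta_n(f)^2]\le5x$. Since $|\eta_n(f)|\le1$, we may assume $x\le1/5$.

From $\eta_n(f)=\nu_n(f)+(1-\nu_n(1))\,\eta_n(f)$ we get

$$
|\eta_n(f)|\le|\nu_n(f)|+|\nu_n(1)-1|.
$$

Both $f$ and $1$ belong to $\mathcal B_n$, and $\nu_n(f)$ and $\nu_n(1)-1$ have mean zero. By Lemma 4,

$$
\mathbb E[\eta_n(f)^2]\le4V_n\le4(e^x-1)\le\frac{4x}{1-x}\le5x.\qquad∎
$$
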